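\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\OM}{\ensuremath{\mathcal{O\!M}}}
\newcommand{\LM}{\ensuremath{\mathcal{L\!M}}}
\newcommand{\FM}{\ensuremath{\mathcal{F\!M}}}
\newcommand{\ttt}{\mathtt{tt}}
\newcommand{\fff}{\mathtt{ff}}
\newcommand{\diam}[1]{\langle #1\rangle}
\newcommand{\boxm}[1]{[#1]}
\newcommand{\lts}[1]{\xrightarrow{#1}}
\newcommand{\rn}{{\sim}}
\newcommand{\pt}[1]{\widehat{#1}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\sq}[3]{#1 \triangleright #2 \Rightarrow #3}
\newcommand{\lab}[2]{#1\,{:}\,#2}

\title{The Intuitionistic Modal Logic of Open Bisimilarity\\ is Not Axiomatisable}
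\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Open bisimilarity for the $\pi$-calculus is characterised by the intuitionistic modal logic \OM\ of Ahn, Horne and Tiu, who asked for a sound and complete proof system for it. We prove that there is none: validity in \OM\ is $\Pi^0_1$-complete. Three variables, $\tau$-modalities and two levels of implication suffice. The cause is closure under substitutions itself, since intuitionistic propositional logic with equality is already undecidable when its worlds are the ways of identifying finitely many variables. We then show that the formulae needed to distinguish processes do have a proof theory. Entailment between them has a sound and complete cut-free sequent calculus and is PSPACE-complete. Deciding whether finitely many such entailments imply another is undecidable.
\end{abstract}

\section{Introduction}

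A modal logic for processes has two uses. We can check that a given process satisfies a formula, and we can reason about the formulae themselves, for instance to show that one specification implies another whatever the implementation. This work concerns the second use, for the logic that characterises open bisimilarity.

Open bisimilarity~\cite{San96} is a congruence for the $\pi$-calculus because the free variables of a process may be identified at any step of the bisimulation game. Ahn, Horne and Tiu~\cite{AHT} observed that closing a modal logic under these substitutions makes it intuitionistic, and proved that the resulting logic \OM\ characterises open bisimilarity. Their logic is defined by its semantics, and they left its proof theory as an open problem. They hoped that a proof system would settle questions such as the disjunction property, and would lead towards the kind of completeness theorem that Simpson~\cite{Sim94} requires of an intuitionistic modal logic.

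There are good reasons to expect such a system. The logic has no fixed points, satisfaction is decidable, and equality can be handled by most general unifiers. To see where the difficulty lies, consider the following formula.
\[
\diam{\tau}\ttt \vee \boxm{\tau}\fff
\]
In a \textbf{classical} setting it is a tautology. In the \textbf{intuitionistic} setting it is refuted by the process $[u=v]\tau$, which cannot move now but can move once $u$ and $v$ are identified. Notice that the formula has no variables, while the process has two. A countermodel may thus use variables that the formula never mentions, and these variables determine its Kripke frame, which is the lattice of all ways of identifying them. We cannot choose the frame to suit the formula, as a completeness proof normally would. We can choose only its size.

We show that a formula with three variables can organise all the other variables of a countermodel into a grid. Consequently validity in \OM\ is $\Pi^0_1$-complete, and \emph{no proof system with checkable proofs is sound and complete for \OM}. The argument uses almost nothing of the $\pi$-calculus. It applies equally to the intuitionistic variant of the logic \LM\ of Milner, Parrow and Walker~\cite{MPW93}, to weak modalities, and to every extension of \OM\ with further connectives.

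This raises the question of how much proof theory can be saved. The distinguishing formulae of~\cite{AHT} use implication only with an equation on the left. We call such formulae \emph{guarded}, and give a sound and complete cut-free calculus for entailments between them, covering all modalities, including those for inputs and private names. The two results meet: one implication between guarded formulae is decidable in polynomial space, whereas an implication between conjunctions of such implications is undecidable.

\subsection*{Outline}
Section~\ref{sec:om} recalls \OM. Section~\ref{sec:results} defines validity and states the two main theorems. Section~\ref{sec:undec} proves that \OM\ is not axiomatisable. Section~\ref{sec:calculus} presents the calculus for guarded formulae and proves it sound and complete. Section~\ref{sec:related} considers variants of the logic and discusses related work, notably the recent undecidability proofs for Medvedev's logic, from which we take the idea of using periodic tilings.

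\section{Recalling the intuitionistic modal logic \OM}\label{sec:om}

We use the $\pi$-calculus with the late transition system of~\cite{AHT}. An action $\pi$ is $\tau$, a free output $\overline{x}y$, a bound output $\overline{x}(z)$, or an input $x(z)$. Processes are as follows.
\[
P ::= 0 \;\big|\; \pi.P \;\big|\; [x=y]P \;\big|\; P+P \;\big|\; (P \mid P) \;\big|\; \nu x.P \;\big|\; {!P}
\]
For a finite set $E$ of equations, $[E]P$ is $P$ guarded by one match for each equation. We write $\tau^k$ for $k$ prefixes $\tau$ followed by $0$. Substitutions map variables to variables, and $\sigma\theta$ applies $\sigma$ first. Bound variables are always chosen fresh for the histories and substitutions at hand. We need only the following standard properties of transitions.
\begin{itemize}
\item[(T1)] If $P \lts{\pi} Q$ then $P\theta \lts{\pi\theta} Q\theta$, and each free variable of $Q$ is free in $P$ or bound by $\pi$.
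\item[(T2)] Up to $\alpha$-conversion, the transitions of a process form a finite computable set.
\item[(T3)] The transitions of $\sum_j [E_j]\pi_j.Q_j$ are those with label $\pi_j$ and target $Q_j$ such that every equation in $E_j$ has identical sides.
\end{itemize}

\begin{defi}[histories]
A \emph{history} is a list of variables, each annotated as an input $x^i$ or as a \emph{private name} $k^o$, in which $k$ does not occur before $k^o$. A substitution $\sigma$ \emph{respects} $h$ if, whenever $h = h' \cdot k^o \cdot h''$, it fixes $k$ and maps no variable of $h'$ to $k$. We write $h\cdot\pi$ for $h \cdot z^o$ if $\pi = \overline{x}(z)$, for $h \cdot z^i$ if $\pi = x(z)$, and for $h$ otherwise.
\end{defi}

If $\sigma$ respects $h$ and $\theta$ respects $h\sigma$, then $\sigma\theta$ respects $h$.

\subsection{The semantics of \OM}
Formulae are given by the following grammar, where $\neg\phi$ abbreviates $\phi\supset\fff$.
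\[
\phi ::= \ttt \mid \fff \mid x=y \mid \phi\wedge\phi \mid \phi\vee\phi \mid \phi\supset\phi \mid \diam{\pi}\phi \mid \boxm{\pi}\phi
\]
The relation $P \models^h \phi$, where $h$ contains the free variables of $P$ and $\phi$, treats $\ttt$, $\fff$, $\wedge$ and $\vee$ as usual. Its other clauses are in Fig.~\ref{fig:om}.

\begin{figure}[ht]
\[
\begin{array}{lcl}
P \models^h x=y & \text{iff} & x \text{ and } y \text{ are the same variable}\\[2pt]
P \models^h \phi\supset\psi & \text{iff} & \text{for all } \sigma \text{ respecting } h,\ P\sigma\models^{h\sigma}\phi\sigma \text{ implies } P\sigma\models^{h\sigma}\psi\sigma\\[2pt]
P \models^h \diam{\pi}\phi & \text{iff} & \text{for some } Q,\ P\lts{\pi}Q \text{ and } Q\models^{h\cdot\pi}\phi\\[2pt]
P \models^h \boxm{\pi}\phi & \text{iff} & \text{for all } \sigma \text{ respecting } h \text{ and all } Q,\ P\sigma\lts{\pi\sigma}Q \text{ implies } Q\models^{(h\cdot\pi)\sigma}\phi\sigma
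\end{array}
\]
\caption{The semantics of \OM.}\label{fig:om}
\end{figure}

Satisfaction is invariant under injective renaming. It depends on a history only through its variables, its private names, and the set of variables preceding each private name. In particular, inputs that precede all private names may be reordered or repeated. We also use the following result of~\cite[Section~2]{AHT}.

\begin{lem}[heredity]\label{lem:her}
If $P\models^h\phi$ and $\theta$ respects $h$, then $P\theta\models^{h\theta}\phi\theta$.
\end{lem}

\subsection{Sets of equations as worlds}
Let $E$ be a set of equations between variables of $h$, and let $E^*$ be the equivalence relation that it generates. The substitution $\sigma_E$ maps each variable of $h$ to the member of its class that occurs first in $h$, and fixes all other variables. We call $E$ \emph{consistent} if $\sigma_E$ respects $h$, that is, if every private name is first in its class. A substitution \emph{solves} $E$ if it identifies the two sides of each equation.

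\begin{lem}\label{lem:mgu}
If $\theta$ respects $h$ and solves $E$, then $E$ is consistent, $\sigma_E\theta=\theta$, and $\theta$ respects $h\sigma_E$. If $E$ consists of all the equations over $h$ that $\theta$ solves, then $\theta$ and $\sigma_E$ agree on $h$ up to an injective renaming.
\end{lem}
\begin{proof}
The substitution $\theta$ is constant on classes, so $\sigma_E\theta=\theta$. A variable that precedes a private name $k$ and lies in its class would be mapped to $k$, so $E$ is consistent. A variable that precedes $k$ in $h\sigma_E$ also precedes it in $h$, so $\theta$ respects $h\sigma_E$. For the last claim, $\theta$ and $\sigma_E$ identify the same variables of $h$.
\end{proof}

\begin{defi}[labelled formulae]
We write $P\models^h \lab{E}{\phi}$ if $P\theta\models^{h\theta}\phi\theta$ for every $\theta$ that respects $h$ and solves $E$.
\end{defi}

By Lemmas~\ref{lem:her} and~\ref{lem:mgu}, we have the following.
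\begin{equation}\label{eq:label}
P\models^h \lab{E}{\phi} \qquad\text{iff}\qquad E \text{ is inconsistent, or } P\sigma_E\models^{h\sigma_E}\phi\sigma_E .
\end{equation}

A history is \emph{flat} if every set of equations is consistent for it. Histories containing only inputs are flat. For a flat $h$, a \emph{world} is an equivalence relation $w$ on the variables of $h$, and $P$ satisfies $\phi$ \emph{at $w$} if $P\models^h \lab{w}{\phi}$. A \emph{derivative of $P$ at $w$} is a process $Q$ such that $P\sigma_w\lts{\tau}Q$.

\begin{lem}\label{lem:flat}
For a flat history, satisfaction at worlds obeys the Kripke clauses of intuitionistic logic for the order $\subseteq$, where $x=y$ holds at $w$ iff $(x,y)\in w$. Moreover:
\begin{itemize}
\item $P$ satisfies $\diam{\tau}\phi$ at $w$ iff some derivative of $P$ at $w$ satisfies $\phi$ at $w$;
\item $P$ satisfies $\boxm{\tau}\phi$ at $w$ iff, for all $w'\supseteq w$, every derivative of $P$ at $w'$ satisfies $\phi$ at $w'$.
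\end{itemize}
\end{lem}
\begin{proof}
Apply~\eqref{eq:label}. By Lemma~\ref{lem:mgu}, the substitutions $\sigma_w\theta$ with $\theta$ respecting $h\sigma_w$ are, up to injective renaming, exactly the $\sigma_{w'}$ with $w'\supseteq w$. By (T1), a derivative $Q$ at $w$ has $Q\sigma_w=Q$.
\end{proof}

\section{Validity, non-axiomatisability and completeness}\label{sec:results}

Satisfaction in~\cite{AHT} treats all free variables as past inputs. The corresponding notion of validity is the following. Histories with private names are considered in Section~\ref{sec:histories}.

\begin{defi}[validity]
A formula $\phi$ is \emph{valid} if $P\models^h\phi$ for every process $P$ and every history $h$ that consists of inputs and contains the free variables of $P$ and $\phi$.
\end{defi}

Requiring $h$ to list exactly those free variables gives the same notion, since a summand $[u=u]0$ makes $u$ free without adding a transition.

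\begin{defi}[guarded formulae]
A formula is \emph{guarded} if the left side of each of its implications is an equation. An \emph{entailment} is a formula $\phi\supset\psi$ with $\phi$ and $\psi$ guarded.
\end{defi}

The distinguishing formulae constructed in~\cite[Section~4]{AHT} are guarded, so guarded formulae already characterise open bisimilarity. Our main results are the following.

\begin{thm}[non-axiomatisability]\label{thm:undec}
Validity in \OM\ is $\Pi^0_1$-complete. It is $\Pi^0_1$-hard already for formulae
\[
\big((\phi_1\supset\psi_1)\wedge\dots\wedge(\phi_n\supset\psi_n)\big)\supset\phi_0
\]
in which the $\phi_j$ and $\psi_j$ contain no implication, no action other than $\tau$, and no variables other than $x,y,z$. Hardness persists if only processes built from $0$, $\tau$-prefix, match and choice are admitted.
\end{thm}

If proofs are finite objects that an algorithm can check, then the provable formulae are recursively enumerable. A $\Pi^0_1$-hard set is not.

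\begin{cor}
No proof system with algorithmically checkable proofs is sound and complete for \OM.
\end{cor}

\begin{thm}[completeness for entailments]\label{thm:calculus}
Let $\phi$ and $\psi$ be guarded, and let $h$ list their free variables as inputs. Then $\phi\supset\psi$ is valid iff, for every equivalence relation $G$ on these variables, the sequent $\sq{h}{\lab{G}{\phi}}{\lab{G}{\psi}}$ is derivable in the cut-free calculus of Fig.~\ref{fig:calculus}. Validity of entailments is \textup{PSPACE}-complete.
\end{thm}

Theorem~\ref{thm:undec} is proved in Section~\ref{sec:undec} and Theorem~\ref{thm:calculus} in Section~\ref{sec:calculus}. Before that, we look at a simple effect of the fixed frames, and sketch the reduction.

\subsection{Checking that the disjunction property fails}\label{sec:dp}
For a history of inputs there is a greatest world, in which all variables are identified. By Lemma~\ref{lem:flat}, $\neg\phi$ holds if $\phi$ fails at that world, and $\neg\neg\phi$ holds otherwise. Hence the following formula is valid.
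\[
\neg\diam{\tau}\ttt \vee \neg\neg\diam{\tau}\ttt
\]
The process $\tau.0$ refutes the first disjunct and the process $0$ refutes the second. So \OM\ lacks the disjunction property. We will see in Corollary~\ref{cor:dp} that guarded formulae have it.

\subsection{Sketch of the reduction}
Let $U$ be the set of variables of a countermodel other than $x,y,z$. A world with two classes, one containing $x$ and the other containing $y$ and $z$, amounts to a subset of $U$. Such subsets will encode positions in a grid.

The first task is to divide $U$ into independent sorts, although a formula cannot mention any member of $U$. Consider a world with three classes, where $y$ is identified with a set $A$, and $z$ with a set $B$, and $x$ with everything else. Adding $z=x$, $y=x$ or $y=z$ leads to a world that describes $A$, $B$ or $A\cup B$ respectively. A formula can therefore say that adding $B$ to $A$ makes no difference to a proposition, provided that $B$ is negligible. This defines the sorts.

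The second task is to give every column a successor. An implication can only ask for more identifications, whereas we must repeatedly forget an old column to make room for a new one. We do this by intersecting two worlds, one that fixes the current column and one in which the next column is still undecided. Since $U$ is finite, the columns eventually repeat, as do the rows, and we obtain a tiling of a torus.

\section{Non-axiomatisability of \OM}\label{sec:undec}

We first prove undecidability for a propositional logic, and then represent its models by processes.

\subsection{Preliminaries}
A \emph{tile set} is a finite set $T$ with relations $\mathsf H,\mathsf V\subseteq T\times T$. It \emph{tiles a torus} if, for some $\ell\geq1$, there is $f\colon\mathbb Z_\ell\times\mathbb Z_\ell\to T$ such that $(f(i,j),f(i+1,j))\in\mathsf H$ and $(f(i,j),f(i,j+1))\in\mathsf V$ for all $i,j$. We use the theorem of Gurevich and Koryakov in the following form.

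\begin{thm}[\cite{GK72,Jea10}]\label{thm:domino}
From a Turing machine one can compute a tile set that tiles a torus iff the machine halts on the blank tape.
\end{thm}

\begin{defi}[partition models]
A \emph{propositional formula} is built from letters and equations between $x,y,z$, using $\wedge$, $\vee$ and $\supset$. A \emph{partition model} consists of a finite set $N$ of variables containing $x,y,z$, and, for each letter, an upward closed set of equivalence relations on $N$. Its worlds are all equivalence relations on $N$, ordered by inclusion. Forcing $w\Vdash\phi$ is defined by the Kripke clauses, where $w$ forces an equation iff it relates the two sides.
\end{defi}

Note that $w$ forces $(x=y)\supset\phi$ iff $\phi$ is forced at the world obtained from $w$ by merging the classes of $x$ and $y$, and similarly for the other equations.

Put $U=N\setminus\{x,y,z\}$. For $C\subseteq U$, the \emph{point} $\pt C$ is the world whose two classes are $C\cup\{y,z\}$ and its complement. We use the following abbreviations.
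\begin{gather*}
\rn\phi \triangleq \phi\supset(x=y) \qquad\qquad \delta\triangleq (x=y)\vee(x=z)\vee(y=z)\\
\phi^{y}\triangleq (z=x)\supset\phi \qquad \phi^{z}\triangleq(y=x)\supset\phi\qquad \phi^{yz}\triangleq(y=z)\supset\phi
\end{gather*}

\begin{lem}\label{lem:points}
Let $w\Vdash y=z$. Then $w\Vdash\rn\phi$ iff no point above $w$ forces $\phi$. Hence a point forces $\rn\phi$ iff it does not force $\phi$, and $w\Vdash\rn\rn\phi$ iff every point above $w$ forces $\phi$.
\end{lem}
\begin{proof}
No point forces $x=y$. Every world that forces $y=z$ but not $x=y$ lies below a point, obtained by merging all classes other than that of $y$. Distinct points are incomparable.
\end{proof}

\subsection{The formula for a tile set}
There are four \emph{sorts}: the column sorts $c_0,c_1$ and the row sorts $r_0,r_1$. For a sort $s$, let $\bar s$ be the other sort in the same direction. Below, $c$ ranges over column sorts and $r$ over row sorts. We use the following \emph{point letters}, each of which has a set of sorts as its \emph{support}.
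\begin{center}
\begin{tabular}{lll}
letter & support & intended meaning at a point\\\hline
$n_s$ & $\{s\}$ & no variable of sort $s$ is selected\\
$e_s$ & $\{s,\bar s\}$ & the coordinate of sort $\bar s$ succeeds that of sort $s$\\
$t_{cr}$, for $t\in T$ & $\{c,r\}$ & tile $t$ lies at the coordinates of sorts $c$ and $r$
\end{tabular}
\end{center}
There are also letters $m_s$, intended to mean that some variable of sort $s$ has been identified with another variable. Let $\mathit{Ax}$ be the conjunction of the following formulae, for all sorts, tiles and point letters $p$, where $\nu_p\triangleq\bigwedge_{s\in\supp(p)}n_s^{z}$.
\begin{align*}
&n_s^{yz}\supset(\delta\vee n_s^{z}) \tag{A1}\\
&(\nu_p\wedge p^{y})\supset(\delta\vee p^{yz}) \qquad\text{and}\qquad (\nu_p\wedge p^{yz})\supset(\delta\vee p^{y}) \tag{A2}\\
&(y=z)\supset\rn\rn\textstyle\bigvee_{t\in T}t_{cr} \tag{A3}\\
&(y=z)\supset\rn(e_c\wedge t_{cr}\wedge t'_{\bar c r})\qquad\text{for }(t,t')\notin\mathsf H \tag{A4}\\
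&(y=z)\supset\rn(e_r\wedge t_{cr}\wedge t'_{c\bar r})\qquad\text{for }(t,t')\notin\mathsf V \tag{A5}\\
&\big((y=z)\wedge\rn(e_s\wedge\rn n_s\wedge\rn n_{\bar s})\big)\supset(m_{\bar s}\vee\rn\rn n_s) \tag{A6}
\end{align*}
We may assume that $T$ is non-empty. The formula for $T$ is $\Phi_T\triangleq\mathit{Ax}\supset\mathit{Goal}$, where
\[
\mathit{Goal}\;\triangleq\;\delta\vee\bigvee_s\Big(\big((y=z)\wedge\textstyle\bigwedge_{s'\neq s}n_{s'}\big)\supset(m_s\vee\rn\rn n_s)\Big).
\]

\begin{prop}\label{prop:tiling}
$T$ tiles a torus iff $\Phi_T$ fails at some world of some partition model.
\end{prop}

The next two subsections prove the two directions.

\subsection{From a tiling to a countermodel}
Let $f$ tile $\mathbb Z_\ell\times\mathbb Z_\ell$. Let $U$ be the disjoint union of sets $U_s=\{u_{s,i}\mid 0\le i<\ell\}$, one for each sort. For $K\subseteq N$, let $\val_s(K)$ be the least $i$ with $u_{s,i}\in K$, or $0$ if there is none. We say that $K$ \emph{has property}
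\begin{itemize}
\item $n_s$ if $K\cap U_s=\emptyset$;
\item $e_s$ if $\val_{\bar s}(K)\equiv\val_s(K)+1 \pmod \ell$;
\item $t_{cr}$ if $f(\val_c(K),\val_r(K))=t$.
\end{itemize}
Property $p$ depends only on the sets $K\cap U_s$ with $s\in\supp(p)$.

A \emph{cut} of a world $w$ is a union of classes of $w$ that does not contain $x$ and contains at least one of $y,z$. Let $w$ force a point letter $p$ iff every cut of $w$ has property $p$. Let $w$ force $m_s$ iff some member of $U_s$ lies in a class that is not a singleton. Both conditions are upward closed, the first because larger worlds have fewer cuts. The only cut of $\pt C$ is $C\cup\{y,z\}$, so $\pt C\Vdash p$ iff $C$ has property $p$. We check that every world $w$ forces $\mathit{Ax}$.

\begin{description}
\item[Case (A1) and (A2).] We may assume that $w\nVdash\delta$. Let $Y$ and $Z$ be the classes of $y$ and $z$. The formulae $p^y$, $p^z$ and $p^{yz}$ say that property $p$ holds for all cuts of $w$ containing, respectively, $y$ but not $z$, $z$ but not $y$, and both. If $K$ is a cut of the second kind then $K\cup Y$ is of the third kind. Property $n_s$ passes to subsets, which gives (A1). For (A2), $Z$ is a cut of the second kind, so $\nu_p$ implies that $Z$ misses $U_s$ for all $s\in\supp(p)$. The map $K\mapsto K\cup Z$ is a bijection from cuts of the first kind to cuts of the third kind, and $K$ has property $p$ iff $K\cup Z$ has it.

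\item[Case (A3), (A4) and (A5).] By Lemma~\ref{lem:points} these are statements about individual points. They hold because $f$ is a tiling.

\item[Case (A6).] Suppose that $w$ forces $y=z$ but neither $m_{\bar s}$ nor $\rn\rn n_s$. There is a point $\pt C$ above $w$ such that $C$ meets $U_s$. All members of $U_{\bar s}$ form singleton classes of $w$. Hence we may replace $C\cap U_{\bar s}$ by $\{u_{\bar s,i}\}$, where $i\equiv\val_s(C)+1\pmod\ell$, and still have a point above $w$. That point forces $e_s\wedge\rn n_s\wedge\rn n_{\bar s}$, so $w$ does not force the left side of (A6).
\end{description}

Finally, the identity relation does not force $\mathit{Goal}$. It does not force $\delta$. For a sort $s$, take the world whose classes are $\{y,z\}$, $\{x\}\cup(U\setminus U_s)$, and the singletons of $U_s$. It forces $y=z$ and $n_{s'}$ for $s'\neq s$, and it does not force $m_s$. It lies below the point of $U_s$, so it does not force $\rn\rn n_s$.

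\subsection{From a countermodel to a tiling}
Suppose that a world $w_0$ of a partition model forces $\mathit{Ax}$ but not $\mathit{Goal}$. Since $w_0\nVdash\delta$, the variables $x,y,z$ lie in different classes. The worlds above $w_0$ correspond to the equivalence relations on the set of its classes. So we may assume that $w_0$ is the identity relation, and that all worlds force $\mathit{Ax}$.

For each sort $s$, the failure of $\mathit{Goal}$ provides a world $v_s$ such that
\[
v_s\Vdash y=z,\qquad v_s\Vdash n_{s'}\ \text{ for } s'\neq s,\qquad v_s\nVdash m_s,\qquad v_s\nVdash\rn\rn n_s .
\]
By Lemma~\ref{lem:points} there is a point above $v_s$ that does not force $n_s$. We write $p(C)$ for $\pt C\Vdash p$. The first lemma recovers the sorts.

\begin{lem}\label{lem:sorts}
There are sets $U_s\subseteq U$ such that:
\begin{enumerate}
\item[(a)] for each point letter $p$, whether $p(C)$ holds depends only on $C\cap\bigcup_{s\in\supp(p)}U_s$;
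\item[(b)] $n_s(C)$ holds iff $C\cap U_s=\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
For disjoint $A,B\subseteq U$, consider the world with the three classes $A\cup\{y\}$, $B\cup\{z\}$ and the rest. It does not force $\delta$. Merging $y$ with $z$ gives the point of $A\cup B$. Merging $z$ with $x$ gives a world that depends only on $A$, and we write $p^y(A)$ if it forces $p$. Merging $y$ with $x$ gives a world that depends only on $B$, and we write $p^z(B)$ if it forces $p$. Thus (A1) and (A2) yield the following, for all disjoint $A$ and $B$.
\begin{align}
& n_s(A\cup B)\ \text{ implies }\ n_s^z(B). \label{eq:down}\\
& \text{If } n_s^z(B) \text{ for all } s\in\supp(p), \text{ then } p^y(A) \text{ iff } p(A\cup B). \label{eq:inv}
\end{align}
Define $U_s=\{u\in U\mid n_s^z(\{u\})\text{ fails}\}$.

For each $s$ there is a set $C_s$ with $n_s(C_s)$, given by any point above $v_{s'}$ for some $s'\neq s$. By~\eqref{eq:down}, $n_s^z(\emptyset)$ holds for all $s$. So~\eqref{eq:inv} with $B=\emptyset$ shows that $p^y(A)$ iff $p(A)$. Now let $u\notin A$ lie outside $U_s$ for all $s\in\supp(p)$. Then~\eqref{eq:inv} with $B=\{u\}$ shows that $p(A)$ iff $p(A\cup\{u\})$. As $U$ is finite, (a) follows.

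If $n_s(C)$ and $u\in C$, then~\eqref{eq:down} with $B=\{u\}$ gives $u\notin U_s$. This is one direction of (b). In particular $C_s\cap U_s=\emptyset$, so the other direction follows from (a).
\end{proof}

The sets $U_s$ need not be disjoint, nor need they cover $U$. We therefore define a \emph{coordinate of sort $s$} to be a non-empty subset of $U_s$ that is disjoint from $U_{s'}$ for all $s'\neq s$. No set is a coordinate of two sorts.

\begin{lem}\label{lem:succ}
Every sort has a coordinate. For every coordinate $A$ of sort $s$, there is a coordinate $A'$ of sort $\bar s$ such that $e_s(A\cup A')$.
\end{lem}
\begin{proof}
Let $X_s$ be the class of $x$ in $v_s$. It contains neither $y$ nor $z$, since there is a point above $v_s$. The point of $U\setminus X_s$ lies above $v_s$, so it forces $n_{s'}$ for $s'\neq s$. By Lemma~\ref{lem:sorts}(b),
\begin{equation}\label{eq:garbage}
U_{s'}\subseteq X_s\qquad\text{for all } s'\neq s.
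\end{equation}
Take a point $\pt C$ above $v_s$ that does not force $n_s$. Then $C$ meets $U_s$ and is disjoint from $X_s$. By~\eqref{eq:garbage}, $C\cap U_s$ is a coordinate of sort $s$.

Now let $A$ be a coordinate of sort $s$, and consider the intersection of equivalence relations
\[
w\triangleq v_{\bar s}\cap\pt A .
\]
It forces $y=z$. It does not force $m_{\bar s}$, since it lies below $v_{\bar s}$. It does not force $\rn\rn n_s$, since it lies below $\pt A$ and $A$ meets $U_s$. By (A6) and Lemma~\ref{lem:points}, there is a point $\pt C$ above $w$ such that $e_s(C)$ holds and $C$ meets both $U_s$ and $U_{\bar s}$.

By~\eqref{eq:garbage} we have $A\subseteq U_s\subseteq X_{\bar s}$. Hence $w$ divides $X_{\bar s}$ into exactly two classes: $A$, and $X_{\bar s}\setminus A$, which contains $x$. As $\pt C$ lies above $w$, the set $C\cap X_{\bar s}$ is either empty or $A$. It is not empty, because $C$ meets $U_s$. So $C\cap X_{\bar s}=A$, and therefore $C\cap U_s=A$.

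Put $A'=C\cap U_{\bar s}$. It is non-empty, and it is disjoint from $A$ because $A$ misses $U_{\bar s}$. Thus it is disjoint from $X_{\bar s}$, and by~\eqref{eq:garbage} it is a coordinate of sort $\bar s$. The sets $C$ and $A\cup A'$ agree on $U_s\cup U_{\bar s}$, so $e_s(A\cup A')$ holds by Lemma~\ref{lem:sorts}(a).
\end{proof}

Choose one successor $A'$ for each coordinate $A$. There are finitely many coordinates, so this map has a cycle among the column coordinates and a cycle among the row coordinates. Let $\ell$ be a common multiple of their lengths, and write them as $(A_i)_{i\in\mathbb Z_\ell}$ and $(B_j)_{j\in\mathbb Z_\ell}$. If $A_i$ has sort $c$ and $B_j$ has sort $r$, then by (A3) we can choose a tile $t=f(i,j)$ such that $t_{cr}(A_i\cup B_j)$.

To see that $f$ is a tiling, put $t'=f(i+1,j)$ and $C=A_i\cup A_{i+1}\cup B_j$. The three parts of $C$ are coordinates of the distinct sorts $c$, $\bar c$ and $r$. By Lemma~\ref{lem:sorts}(a), all of $e_c(C)$, $t_{cr}(C)$ and $t'_{\bar cr}(C)$ hold. So $(t,t')\in\mathsf H$ by (A4). The vertical condition follows in the same way from (A5), using $A_i\cup B_j\cup B_{j+1}$. This completes the proof of Proposition~\ref{prop:tiling}.

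\subsection{From partition models to processes}
It remains to express letters in \OM. At the same time we remove nested implications, by the standard method of naming subformulae~\cite{Sta79}, with boxes as the names.

Let $\Phi$ be a propositional formula. List its letters and its implicational subformulae as $\gamma_1,\dots,\gamma_M$. Write $\gamma_k=\alpha_k\supset\beta_k$ for an implication, and put $\alpha_k=\ttt$ and $\beta_k=\gamma_k$ for a letter. In both cases $\gamma_k$ is equivalent to $\alpha_k\supset\beta_k$. Define
\[
L_j\triangleq\diam{\tau}\big(\diam{\tau}^j\ttt\wedge\boxm{\tau}^{j+1}\fff\big)\quad(0\le j\le M),
\qquad\qquad
\gamma_k^\dagger\triangleq\boxm{\tau}\bigvee_{0\le j\le M,\ j\neq k}L_j .
\]
Extend $\dagger$ to all subformulae of $\Phi$, by leaving equations unchanged and letting it commute with $\wedge$ and $\vee$. Let $\Theta$ be the conjunction of $\ttt\supset\boxm{\tau}(L_1\vee\dots\vee L_M)$ and, for each implication $\gamma_k$, the formulae
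\[
(\gamma_k^\dagger\wedge\alpha_k^\dagger)\supset\beta_k^\dagger,\qquad\quad
\beta_k^\dagger\supset\gamma_k^\dagger,\qquad\quad
\diam{\tau}L_k\supset\alpha_k^\dagger .
\]
Finally put $\Phi^\sharp\triangleq\Theta\supset\Phi^\dagger$. This formula has the form required in Theorem~\ref{thm:undec}.

\begin{prop}\label{prop:process}\leavevmode
\begin{enumerate}
\item If $P\not\models^h\Phi^\sharp$ for some process $P$ and flat history $h$, then $\Phi$ fails in a partition model.
\item If $\Phi$ fails in a partition model, then $P\not\models^h\Phi^\sharp$ for some history $h$ of inputs and some $P$ built from $0$, $\tau$-prefix, match and choice.
\end{enumerate}
\end{prop}
\begin{proof}
We use Lemma~\ref{lem:flat} throughout.

(1) There is a world $w_0$ at which $P$ satisfies $\Theta$ but not $\Phi^\dagger$. Define a partition model on the variables of $h$, by letting $w$ force a letter $p$ iff $P$ satisfies $p^\dagger$ at $w$. We show by induction on a subformula $\gamma$ that, for $w\supseteq w_0$, we have $w\Vdash\gamma$ iff $P$ satisfies $\gamma^\dagger$ at $w$. It then follows that $w_0\nVdash\Phi$. Only an implication $\gamma_k$ needs an argument.

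If $\gamma_k^\dagger$ holds at $w$, then $w\Vdash\gamma_k$ by the first of the three formulae and the induction hypothesis. If $\gamma_k^\dagger$ fails at $w$, then at some $w'\supseteq w$ there is a derivative that satisfies no $L_j$ with $j\neq k$. By the first conjunct of $\Theta$ it satisfies $L_k$. Hence $\diam{\tau}L_k$ holds at $w'$, and so does $\alpha_k^\dagger$. The same derivative shows that $\gamma_k^\dagger$ fails at $w'$, so $\beta_k^\dagger$ fails there. By the induction hypothesis, $w\nVdash\gamma_k$.

(2) Let $h$ list the variables of the model as inputs. Regarding worlds as sets of equations, define
\[
Q_k\triangleq\tau.\tau^k+\sum_{w\Vdash\beta_k}[w]\tau.0
\qquad\qquad
P\triangleq\sum_{k=1}^{M}\ \sum_{w\Vdash\alpha_k}[w]\tau.Q_k .
\]
Forcing is upward closed. So, by (T3), the derivatives of $P$ at $w$ are the $Q_k\sigma_w$ with $w\Vdash\alpha_k$. The process $\tau^k$ satisfies $\diam{\tau}^j\ttt\wedge\boxm{\tau}^{j+1}\fff$ iff $j=k$. Hence, at $w$, the process $Q_k$ satisfies $L_j$ with $j\geq1$ iff $j=k$, and it satisfies $L_0$ iff $w\Vdash\beta_k$.

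It follows that $P$ satisfies $\gamma_k^\dagger$ at $w$ iff every $w'\supseteq w$ that forces $\alpha_k$ also forces $\beta_k$, that is, iff $w\Vdash\gamma_k$. So $\gamma^\dagger$ and $\gamma$ hold at the same worlds, for every subformula $\gamma$. Also $\diam{\tau}L_k$ holds at $w$ iff $w\Vdash\alpha_k$. Therefore $\Theta$ holds at every world, while $\Phi^\dagger$ fails at some world.
\end{proof}

\subsection{The proof of non-axiomatisability}
\begin{proof}[Proof of Theorem~\ref{thm:undec}]
The relation $P\models^h\phi$ is decidable by recursion on $\phi$. Indeed, by Lemma~\ref{lem:mgu} only the finitely many substitutions $\sigma_E$ need be considered, and by (T2) only finitely many transitions. So validity is in $\Pi^0_1$.

By Propositions~\ref{prop:tiling} and~\ref{prop:process}, $\Phi_T^\sharp$ is valid iff $T$ does not tile a torus. The same holds over any class of processes that includes those in Proposition~\ref{prop:process}(2). Hardness follows from Theorem~\ref{thm:domino}.
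\end{proof}

\section{A complete calculus for guarded formulae}\label{sec:calculus}

The reduction depends on hypotheses that constrain how the worlds of a countermodel relate to each other. A single entailment cannot do this, and a countermodel for it can be assembled one transition at a time.

\subsection{The sequent calculus}
A \emph{sequent} $\sq{h}{\Gamma}{\Delta}$ consists of a history $h$ and finite multisets of labelled guarded formulae whose free variables are in $h$. Below, $g$ always denotes a list of inputs whose variables do not occur in the history of the sequent considered. It holds the additional variables of a process.

\begin{defi}
A process $P$ \emph{refutes} $\sq{h}{\Gamma}{\Delta}$ \emph{over $g$} if, at the history $g\cdot h$, it satisfies every member of $\Gamma$ and no member of $\Delta$. It \emph{strongly refutes} the sequent if it refutes it over every $g$ that contains the free variables of $P$ outside $h$.
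\end{defi}

There are four kinds of action. For $\pi$ and $\pi'$ of the same kind, $\pi\doteq\pi'$ is the set of equations between their corresponding free variables. Their bound variables, if any, are renamed to one fresh variable. With $\pi'$ ranging over actions of the same kind as $\pi$, define
\begin{align*}
\Gamma_{E,\pi}&\triangleq\{\,\lab{E\cup F\cup(\pi\doteq\pi')}{\psi}\ \mid\ \lab{F}{\boxm{\pi'}\psi}\in\Gamma\,\},\\
\Delta^{E,\pi}&\triangleq\{\,\lab{F}{\psi}\ \mid\ \lab{F}{\diam{\pi'}\psi}\in\Delta\ \text{ and }\ E\cup(\pi\doteq\pi')\subseteq F^*\,\}.
\end{align*}
The rules are in Fig.~\ref{fig:calculus}. Each has finitely many premises, and each premise has fewer connectives and modalities than the conclusion.

\begin{figure}[ht]
\noindent\textbf{Axioms.} The sequent $\sq{h}{\Gamma}{\Delta}$ is an axiom if
\begin{itemize}
\item $\Delta$ contains $\lab{E}{\phi}$, where $E$ is inconsistent, or $\phi$ is $\ttt$, or $\phi$ is an equation in $E^*$; or
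\item $\Gamma$ contains $\lab{E}{\phi}$, where $E$ is consistent and $\phi$ is $\fff$ or an equation not in $E^*$.
\end{itemize}
\textbf{Propositional rules.}
\begin{gather*}
\frac{\sq{h}{\Gamma,\lab{E}{\phi},\lab{E}{\psi}}{\Delta}}{\sq{h}{\Gamma,\lab{E}{\phi\wedge\psi}}{\Delta}}
\qquad
\frac{\sq{h}{\Gamma}{\Delta,\lab{E}{\phi}}\qquad\sq{h}{\Gamma}{\Delta,\lab{E}{\psi}}}{\sq{h}{\Gamma}{\Delta,\lab{E}{\phi\wedge\psi}}}
\\[6pt]
\frac{\sq{h}{\Gamma,\lab{E}{\phi}}{\Delta}\qquad\sq{h}{\Gamma,\lab{E}{\psi}}{\Delta}}{\sq{h}{\Gamma,\lab{E}{\phi\vee\psi}}{\Delta}}
\qquad
\frac{\sq{h}{\Gamma}{\Delta,\lab{E}{\phi},\lab{E}{\psi}}}{\sq{h}{\Gamma}{\Delta,\lab{E}{\phi\vee\psi}}}
\\[6pt]
\frac{\sq{h}{\Gamma,\lab{E\cup\{a=b\}}{\phi}}{\Delta}}{\sq{h}{\Gamma,\lab{E}{(a=b)\supset\phi}}{\Delta}}
\qquad
\frac{\sq{h}{\Gamma}{\Delta,\lab{E\cup\{a=b\}}{\phi}}}{\sq{h}{\Gamma}{\Delta,\lab{E}{(a=b)\supset\phi}}}
\end{gather*}
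\textbf{Modal rules.}
\[
\frac{\sq{h\cdot\pi}{\Gamma_{E,\pi},\lab{E}{\phi}}{\Delta^{E,\pi}}}{\sq{h}{\Gamma,\lab{E}{\diam{\pi}\phi}}{\Delta}}\ (\Diamond)
\qquad\qquad
\frac{\big\{\ \sq{d\cdot(h\cdot\pi)\sigma_G}{\Gamma_{\emptyset,\pi}\sigma_G}{\lab{\emptyset}{\phi\sigma_G}}\ \big\}_{G,d}}{\sq{h}{\Gamma}{\Delta,\lab{E}{\boxm{\pi}\phi}}}\ (\Box)
\]
In $(\Diamond)$, $E$ is consistent. In $(\Box)$, there is a premise for each consistent equivalence relation $G\supseteq E$ on the variables of $h$, and each set $d$ of variables of $h\sigma_G$ that are not private, listed as inputs.
\caption{A cut-free sequent calculus for guarded formulae.}\label{fig:calculus}
\end{figure}

To understand the list $d$ in rule $(\Box)$, consider the following sequent.
\[
\sq{a^i\cdot k^o\cdot b^i}{\lab{\emptyset}{\boxm{\tau}\neg(b=k)}}{\lab{\emptyset}{\boxm{\tau}(b=a)}}
\]
Using only $a$, $k$ and $b$, the one way to rule out $b=k$ is to identify $b$ with $a$. Nevertheless, the process $[b=u]\tau$ refutes the sequent over $u^i$, because $u$ precedes $k$. The list $d$ records the variables that have been identified with such an unnamed earlier variable. Here the premise with $d=b^i$ and $G$ the identity is not derivable.

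\subsection{Soundness and completeness}
By~\eqref{eq:label}, a label distributes over $\wedge$ and $\vee$. Also $\lab{E}{(a=b)\supset\phi}$ is equivalent to $\lab{E\cup\{a=b\}}{\phi}$. Thus a process refutes the conclusion of a propositional rule over $g$ iff it refutes one of the premises over $g$. For boxes, composing respectful substitutions gives the following.
\begin{equation}\label{eq:box}
\begin{array}{l}
P\models^{g\cdot h}\lab{F}{\boxm{\pi}\psi}\ \text{ iff, for all $\theta$ that respect $g\cdot h$ and solve $F$, and all $R$,}\\[2pt]
\qquad P\theta\lts{\pi\theta}R\ \text{ implies }\ R\models^{(g\cdot h\cdot\pi)\theta}\psi\theta .
\end{array}
\end{equation}

\begin{prop}[soundness]\label{prop:sound}
A derivable sequent has no refutation.
\end{prop}
\begin{proof}
Axioms have no refutation by~\eqref{eq:label}, and the propositional rules are dealt with above. Suppose that $P$ refutes the conclusion of a modal rule over $g$. We refute a premise.
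\begin{description}
\item[Case $(\Diamond)$.] There is $Q$ such that $P\sigma_E\lts{\pi\sigma_E}Q$ and $Q\models^{(g\cdot h\cdot\pi)\sigma_E}\phi\sigma_E$. Since $Q\sigma_E=Q$, it satisfies $\lab{E}{\phi}$ at $g\cdot h\cdot\pi$. For every consistent $H$ over $h$ with $E\subseteq H^*$, we have $\sigma_E\sigma_H=\sigma_H$, so $P\sigma_H\lts{\pi\sigma_H}Q\sigma_H$ by (T1).

Let $\lab{F}{\boxm{\pi'}\psi}\in\Gamma$ and $H=E\cup F\cup(\pi\doteq\pi')$. If $H$ is consistent then $\pi\sigma_H=\pi'\sigma_H$, and~\eqref{eq:box} shows that $Q\sigma_H$ satisfies $\psi\sigma_H$. So, by~\eqref{eq:label}, $Q$ satisfies $\lab{H}{\psi}$ in either case.

Let $\lab{F}{\psi}\in\Delta^{E,\pi}$ arise from $\lab{F}{\diam{\pi'}\psi}\in\Delta$. As $P$ does not satisfy the latter, $F$ is consistent. Taking $H=F$ gives $P\sigma_F\lts{\pi'\sigma_F}Q\sigma_F$, so $Q\sigma_F$ does not satisfy $\psi\sigma_F$. Thus $Q$ refutes the premise over $g$.

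\item[Case $(\Box)$.] By~\eqref{eq:box} there are $\theta$, respecting $g\cdot h$ and solving $E$, and $Q$ such that $P\theta\lts{\pi\theta}Q$ and $Q\not\models^{(g\cdot h\cdot\pi)\theta}\phi\theta$. Let $G$ consist of the equations over $h$ that $\theta$ solves. By Lemma~\ref{lem:mgu}, $G$ is consistent, and after an injective renaming we may assume that $\theta$ agrees with $\sigma_G$ on $h$. Let $d$ list the variables of $g\theta$ that occur in $h\sigma_G$, and let $g'$ list the others. No variable in $d$ is private, since $\theta$ respects $g\cdot h$. Up to order and repetition of initial inputs,
\[
(g\cdot h\cdot\pi)\theta\ =\ g'\cdot d\cdot(h\cdot\pi)\sigma_G .
\]
So $Q$ does not satisfy $\lab{\emptyset}{\phi\sigma_G}$ at this history.

Let $\lab{F}{\boxm{\pi'}\psi}\in\Gamma$, and suppose that $H=(F\cup(\pi\doteq\pi'))\sigma_G$ is consistent for this history. Then $\theta\sigma_H$ respects $g\cdot h$, solves $F$, and identifies $\pi$ with $\pi'$. By (T1), $P\theta\sigma_H\lts{\pi'\theta\sigma_H}Q\sigma_H$, so $Q\sigma_H$ satisfies $\psi\sigma_G\sigma_H$ by~\eqref{eq:box}. Hence $Q$ satisfies $\Gamma_{\emptyset,\pi}\sigma_G$, and refutes the premise for $G$ and $d$ over $g'$.\qedhere
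\end{description}
\end{proof}

\begin{prop}[completeness]\label{prop:complete}
A sequent that is not derivable is strongly refuted by a finite process.
\end{prop}
\begin{proof}
We use induction on the number of connectives and modalities in $\sq{h}{\Gamma}{\Delta}$. If a propositional rule applies, then one of its premises is not derivable, and a strong refutation of that premise strongly refutes the conclusion. So assume that every formula is a constant, an equation or a modal formula. As the sequent is not an axiom, all labels in $\Delta$ are consistent, and the constants and equations hold on the left and fail on the right. Members of $\Gamma$ with inconsistent labels hold as well.

Let $P$ be the sum of the following summands.
\begin{itemize}
\item For each $\lab{E}{\diam{\pi}\phi}\in\Gamma$ with $E$ consistent, the premise of $(\Diamond)$ is not derivable, so some $Q$ strongly refutes it. Take the \emph{diamond summand} $[E]\pi.Q$.
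\item For each $\lab{E}{\boxm{\pi}\phi}\in\Delta$, some premise of $(\Box)$, say that for $G$ and $d$, is not derivable, so some $Q$ strongly refutes it. Rename the free variables of $Q$ that are outside the history of this premise, so that they are outside $h$. Choose fresh variables $u$, $u'$, and $a^\circ$ for each $a\in d$. Take the \emph{box summand}
\[
[G]\,[u=u']\,[\{a=a^\circ\mid a\in d\}]\,\pi.Q .
\]
\end{itemize}
Fix any $g$ that contains the free variables of $P$ outside $h$. There are four cases to check at the history $g\cdot h$.
\begin{description}
\item[Case $\lab{E}{\diam{\pi}\phi}\in\Gamma$, with $E$ consistent.] Its summand gives $P\sigma_E\lts{\pi\sigma_E}Q\sigma_E$, and $Q$ satisfies $\lab{E}{\phi}$ at $g\cdot h\cdot\pi$. So the formula holds.

\item[Case $\lab{F}{\boxm{\pi'}\psi}\in\Gamma$.] Let $\theta$ respect $g\cdot h$ and solve $F$, and let $P\theta\lts{\pi'\theta}R$. By (T3), $R=Q\theta$ for a summand with prefix $\pi$ and continuation $Q$, such that $\theta$ solves its guard and $\pi\doteq\pi'$. By~\eqref{eq:box} we must show that $Q\theta\models^{(g\cdot h\cdot\pi)\theta}\psi\theta$.

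For a diamond summand this is immediate, since $Q$ satisfies $\lab{E\cup F\cup(\pi\doteq\pi')}{\psi}$ at $g\cdot h\cdot\pi$.

For a box summand, $Q$ satisfies $\lab{(F\cup(\pi\doteq\pi'))\sigma_G}{\psi\sigma_G}$ at the history $h'=g\cdot d\cdot(h\cdot\pi)\sigma_G$. We have $\sigma_G\theta=\theta$, so $\theta$ solves this label. For each $a\in d$ we have $a\theta=a^\circ\theta$, where $a^\circ$ occurs in $g$. Hence $\theta$ respects $h'$, and $h'\theta$ is $(g\cdot h\cdot\pi)\theta$ up to repetition of initial inputs. The claim follows.

\item[Case $\lab{F}{\diam{\pi'}\psi}\in\Delta$.] The substitution $\sigma_F$ fixes the variables of $g$, so it solves no guard $u=u'$. A transition of $P\sigma_F$ with label $\pi'\sigma_F$ therefore comes from a diamond summand $[E]\pi.Q$ with $E\cup(\pi\doteq\pi')\subseteq F^*$. Then $\lab{F}{\psi}\in\Delta^{E,\pi}$, so its target $Q\sigma_F$ does not satisfy $\psi\sigma_F$. So the formula fails.

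\item[Case $\lab{E}{\boxm{\pi}\phi}\in\Delta$.] Consider its summand. Let $\theta$ agree with $\sigma_G$ on $h$, map $u'$ to $u$, map $a^\circ$ to $a$ for $a\in d$, and fix all other variables. It respects $g\cdot h$, since $d$ contains no private name. It solves $E$ and the guard of the summand, and it fixes $Q$. Thus $P\theta\lts{\pi\theta}Q$. Let $g'$ be $g$ without $u'$ and the $a^\circ$. Then $(g\cdot h\cdot\pi)\theta$ is $g'\cdot d\cdot(h\cdot\pi)\sigma_G$ up to order and repetition of initial inputs. As $Q$ refutes the premise over $g'$, it does not satisfy $\phi\theta=\phi\sigma_G$ there. So the formula fails by~\eqref{eq:box}.\qedhere
\end{description}
\end{proof}

\subsection{The proof of completeness for entailments}
\begin{proof}[Proof of Theorem~\ref{thm:calculus}]
If $P$ refutes $\sq{h}{\lab{G}{\phi}}{\lab{G}{\psi}}$ over $g$, then $\sigma_G$ witnesses $P\not\models^{g\cdot h}\phi\supset\psi$. Conversely, suppose that $\theta$ witnesses $P\not\models^{h'}\phi\supset\psi$, for a history $h'$ of inputs. After an injective renaming, $\theta$ agrees with some $\sigma_G$ on $h$, and the variables of $h'\theta$ that are not in $h\sigma_G$ lie outside $h$. Then $P\theta$ refutes the sequent for $G$ over the list of those variables. The first claim now follows from Propositions~\ref{prop:sound} and~\ref{prop:complete}.

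For the upper bound, an alternating machine chooses $G$ universally, and then repeatedly chooses a rule existentially and a premise universally. Each step removes a connective or a modality. After deleting repetitions, histories and labels have polynomial size. So the machine runs in polynomial time, and the problem is in PSPACE~\cite{CKS81}.

For the lower bound, satisfiability in the classical modal logic K is PSPACE-hard for formulae without propositional letters~\cite{CR03}. Put such a formula in negation normal form and read it as a guarded formula $\phi$ with $\tau$-modalities. A finite tree model of $\phi$ gives a process built from $0$, $\tau$-prefix and choice that satisfies $\phi$. Conversely, if a process satisfies $\phi$ at some world, then it does so at the greatest world. There the modalities have their classical meaning, by Lemma~\ref{lem:flat}. Hence $\phi\supset\fff$ is valid iff $\phi$ is unsatisfiable in K.
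\end{proof}

\begin{cor}[disjunction property]\label{cor:dp}
If $\phi$ and $\psi$ are guarded and $\phi\vee\psi$ is valid, then $\phi$ is valid or $\psi$ is valid.
\end{cor}
\begin{proof}
If $\sq{h}{}{\Delta_1,\Delta_2}$ is derivable, then so is $\sq{h}{}{\Delta_1}$ or $\sq{h}{}{\Delta_2}$. This follows by induction on derivations, since the propositional rules keep the left side empty, while an axiom or rule $(\Box)$ uses only one formula on the right.

Now suppose that neither $\phi$ nor $\psi$ is valid, and let $h$ list the free variables of both as inputs. By Propositions~\ref{prop:sound} and~\ref{prop:complete}, the sequent with only $\lab{\emptyset}{\phi}$ on the right, over the free variables of $\phi$, has a strong refutation. After renaming its other variables away from $h$, this process also refutes $\sq{h}{}{\lab{\emptyset}{\phi}}$. The same holds for $\psi$. So $\sq{h}{}{\lab{\emptyset}{\phi},\lab{\emptyset}{\psi}}$ is not derivable, and its refutation shows that $\phi\vee\psi$ is not valid.
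\end{proof}

\section{Situating the results with respect to other logics}\label{sec:related}

\subsection{Would another notion of validity help?}\label{sec:histories}
The example in Section~\ref{sec:dp} relies on a greatest world, which need not exist when the history contains private names. One might hope that quantifying over all histories gives an axiomatisable logic. It does not.

\begin{cor}
The set of formulae satisfied by all processes at all histories is $\Pi^0_1$-complete.
\end{cor}
\begin{proof}
The upper bound is as before. Let $\chi\triangleq\diam{x(u)}\neg\neg(u=x)$. We show that $\chi\supset\Phi_T^\sharp$ fails at some history iff $T$ tiles a torus.

If $T$ tiles a torus, take $P$ and $h$ from Proposition~\ref{prop:process}(2). Then $P+x(u).0$ satisfies $\chi$ at $h$, and still does not satisfy $\Phi_T^\sharp$.

Conversely, suppose that $\sigma$ witnesses $P\not\models^h\chi\supset\Phi_T^\sharp$. By heredity, $P\not\models^h\Phi_T^\sharp$, so by Propositions~\ref{prop:tiling} and~\ref{prop:process} it suffices to show that $h$ is flat. If it is not, then some variable $a$ precedes a private name $k$ in $h$, so $a\sigma$ precedes $k$ in $h\sigma$. We define a substitution respecting $h\sigma\cdot u^i$. If $x\sigma=k$ is inconsistent, map $u$ to $k$. Otherwise apply $\sigma_{\{x\sigma=k\}}$ and map $u$ to the image of $a\sigma$. In both cases no further respectful substitution identifies the images of $u$ and $x\sigma$. Hence $\neg\neg(u=x\sigma)$ fails at $h\sigma\cdot u^i$, contradicting that $\chi\sigma$ holds.
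\end{proof}

\subsection{Would other modalities help?}
The formulae $\Phi_T^\sharp$ contain only $\tau$-modalities. Intuitionistic \LM\ differs from \OM\ only in the box modality for input~\cite[Section~5]{AHT}, so it too is $\Pi^0_1$-hard. So is every extension of \OM\ by further connectives, such as fixed points.

For weak modalities, replace $\tau$ by $\overline{x}x$ throughout Proposition~\ref{prop:process} and the construction preceding it. Part (1) uses only heredity and the clauses of Lemma~\ref{lem:flat}, which hold for weak $\overline{x}x$-transitions. The processes in part (2) then have no $\tau$-transitions, so their weak and strong transitions agree. Thus the weak logic is also $\Pi^0_1$-hard.

In contrast, under the \textbf{classical} semantics an equation has a fixed truth value, and formulae with only $\tau$-modalities are formulae of the decidable logic K. What makes them undecidable in \OM\ is the closure under substitutions that the logic shares with open bisimilarity.

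\subsection{Related work: logics of fixed families of finite frames}
The closest results concern Medvedev's logic, whose frames are finite Boolean lattices without their top. Almeida and Knudstorp~\cite{AK26} and, independently, Pawlowski~\cite{Paw26} recently proved it undecidable. Xiao~\cite{Xia26} proved the undecidability of the related logic $\mathsf{Cheq}$. The choice of periodic tilings as the source problem, with the finiteness of the frame supplying periodicity, is taken from~\cite{AK26,Paw26}.

We do not use those theorems, and the frames here are different. A partition lattice has a top, and the variables that generate it are neither its maximal worlds nor named by the formula. The steps specific to this setting are the recovery of sorts from the three equations in Lemma~\ref{lem:sorts}, and the intersection argument in Lemma~\ref{lem:succ}. Modal logics of individual finite partition lattices, without equality atoms, occur in Wo{\l}oszyn's study of the category of sets~\cite{Wol26}.

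For the $\pi$-calculus, Tiu and Miller~\cite{TM10} specify satisfaction and open bisimilarity in a sequent calculus where equality is handled by unification. Our labels follow that use of most general unifiers, and our modal rules refine the usual sequent rules for K. Their judgements concern a given process, whereas ours quantify over all processes. Parrow et al.~\cite{PBEGW} characterise many bisimilarities, including open bisimilarity, by classical logics with infinitary conjunction. Their concern is adequacy rather than axiomatisation.

\section{Conclusion}

We have answered the problem of a proof theory for \OM\ as follows.
\begin{itemize}
\item The full logic has no sound and complete proof system, since validity is $\Pi^0_1$-complete (Theorem~\ref{thm:undec}). It also lacks the disjunction property.
\item The guarded formulae, which suffice to characterise open bisimilarity, have a complete cut-free calculus and PSPACE-complete entailment (Theorem~\ref{thm:calculus}). They have the disjunction property.
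\item The positive result cannot be extended to entailments under hypotheses, since the formulae in Theorem~\ref{thm:undec} are of that form.
\end{itemize}

Two questions remain. Our reduction uses three variables, and we do not know whether the propositional logic of partition models is decidable with two. Also, we have not treated intuitionistic \FM, for the $\pi$-calculus with mismatch~\cite{HALT18} or the applied $\pi$-calculus~\cite{Hor18}. Its worlds can make variables permanently distinct, so Lemma~\ref{lem:points} does not carry over directly.

\end{document}
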